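\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cj}[2]{{}^{#1}{#2}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}

\title{Which braid groups on closed surfaces are left-orderable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the full braid group of a closed surface on $n\ge2$ strings is left-orderable if and only if $n=2$ and the surface is the torus or the Klein bottle. For all the other aspherical cases, every action of the group on the line factors through the first homology of the surface.
\end{abstract}

\section{Introduction}

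Can the full braid group of a closed surface be left-ordered? We settle this for every closed surface and every number of strings. With two or more strings the answer is yes for exactly two groups.

The present section collects the relations and the facts on orderable groups that we need, reviews earlier work, and states the theorems. Section~2 deals with orientable surfaces and Section~3 with non-orientable ones.

\subsection{Braids on surfaces}

Let $M$ be a connected surface with marked points $P_1,\dots,P_n$, $n\ge2$. Its braid group $B=B_n(M)$ is the fundamental group of the space of $n$-element subsets of $M$, and $PB_n(M)$ is the pure subgroup \cite{Bi}. We write $\cj uf=ufu^{-1}$ and $[f,f']=ff'f^{-1}f'^{-1}$.

An embedded arc between two marked points, with an orientation of its neighbourhood, defines a counterclockwise \emph{half twist}. A loop based at a marked point defines a \emph{push}. We use the same letter for an arc or loop and for its braid. The group $B$ is generated by the half twists along a path through the marked points and the pushes along a standard system of generators of $\pi_1(M)$. Its quotient by the normal closure of a half twist is $H_1(M;\Z)$.

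For closed $M$ put
\[
H=H_1(M;\Z)/\text{torsion},\qquad G=\ker(B\to H),
\]
and let $\bar b\in H$ be the image of $b\in B$. If $M$ is orientable, $G$ is the normal closure of a half twist. Otherwise this normal closure has index two in $G$. The other coset contains the pushes along \emph{characteristic} curves, that is, simple closed curves with orientable complement. These curves are one-sided in odd genus and two-sided in even genus.

Let $b$ push $P$ along a simple loop, and let $a$ be an arc from $P$ to $Q$ meeting the loop only at $P$. We call $(a,b)$ a \emph{hook} if, turning counterclockwise about $P$ for the orientation of $a$, one meets the arc, the outgoing end of the loop and its incoming end, in this order. The model is the pair $(\sigma_1,\sigma_2^2)$ in Artin's group $B_3$. The following relations can be read from the presentations of Bellingeri \cite{Be}, whose $\sigma_1$ is our $a^{-1}$.

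\begin{itemize}
\item[(B1)] Braids with disjoint supports commute. If two arcs meet only in one endpoint, where their orientations agree, then $aba=bab$.
\item[(B2)] If $(a,b)$ is a hook with $b$ two-sided, then $aba$ pushes $Q$ along a parallel copy of $b$. Hence $abab=baba$.
\item[(B3)] If $(a,b)$ is a hook with $b$ one-sided, then $(a,b^2)$ is a two-sided hook, $(ab)^2$ conjugates $a$ to $a^{-1}$, and $(ab)^4=(ab^2)^2$.
\item[(B4)] Let $(a,\alpha)$ be a hook, with $\alpha$ two-sided and non-separating in a subsurface $Y$. There is a push $\beta$ of $P$ in $Y$, crossing $\alpha$ once, such that $a\alpha a=\beta a\alpha a^{-1}\beta^{-1}$.
\end{itemize}

In (B4), the loops $a\alpha a$ and $a\alpha a^{-1}$ differ only in the side on which they pass $P$, and $\beta$ carries $P$ from one side to the other. If $Y$ is oriented, we take for $(\alpha,\beta)$ an orientation-preserving image of Bellingeri's generators $(a_r,b_r)$, and call it a \emph{handle pair}. The loop around this handle that forms a hook with $a$ is $[\alpha,\beta^{-1}]$, a conjugate of $[\beta,\alpha]$.

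Closedness of $M$ will enter through the classical monodromy relation of a hyperelliptic pencil.

\begin{lemma}\label{fan}
Let $X$ be a compact oriented surface of genus $h$, with two marked points and with holes $D_0,\dots,D_l$, $l\ge0$. There are $m=2h+2$ arcs $a_i$ with disjoint interiors, a push $b$ of $P_2$ around $D_0$, and pushes $b_j$ of $P_1$ around $D_j$, such that
\begin{equation}\label{pos}
a_1\cdots a_m\,b\,b_1\cdots b_l=1.
\end{equation}
Each of these pushes forms a hook with each $a_i$, and $b$ commutes with the $b_j$. For $i\ne j$, one of $a_i^{\pm1}ba_i^{\mp1}$ forms a hook with $a_j$.
\end{lemma}

\begin{proof}
Cap the holes, and present the result as a double cover of the sphere with $m$ branch points. Arrange that one lift of a small disc $D$ is $D_0$ and the other contains $D_1,\dots,D_l$. The fibres map the complement of $D$ and the branch points into the configuration space of $X$. Choose a standard system of counterclockwise lassos there, with product $1$. A lasso about a branch point gives the half twist along the preimage of its stem, and the lasso about $D$ gives $bb_1\cdots b_l$.

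The loops $a_i^{\pm1}ba_i^{\mp1}$ are obtained by turning the stem of $b$ about $P_2$, in one direction or the other, until it reaches $a_i$, and then following $a_i$ to $P_1$. One of the two directions avoids $a_j$.
\end{proof}

By the classification of surfaces, any hook around $D_0$ can serve as $(a_1,b)$. If $h\ge1$, the curves $a_{2i-1}\cup a_{2i}$ are non-separating, and the first $h$ of them belong to a homology basis.

\subsection{Orderable groups}

A group is \emph{left-orderable} if it has a total order invariant under left multiplication. This is equivalent to right-orderability and is preserved by extensions. All our actions on open intervals are by increasing homeomorphisms. A countable group is left-orderable if and only if it acts faithfully on $\R$. More generally, an order-preserving action on a countable ordered set embeds in an action on $\R$. See \cite{DNR} for this and for the standard facts below.

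A \emph{component} of a homeomorphism $f$ is a connected component of the complement of $\Fix(f)$. It is \emph{positive} or \emph{negative} according to the direction in which $f$ moves it. We call $f$ \emph{free} if it has no fixed point, and write $f>f'$ if $f(y)>f'(y)$ for all $y$. Positive powers of $f$ have the same components as $f$, with the same signs.

\begin{itemize}
\item[(O1)] Let $f,f'$ commute. If both have fixed points, they have a common one. If $f$ is free and $f'$ is not, then $ff'$ is free with the sign of $f$.
\item[(O2)] The centralizer of a free element $\theta$ carries the translation number $\rot_\theta$, with $\rot_\theta\theta=1$. It is homogeneous, vanishes exactly on the elements with fixed points, and satisfies $|\rot_\theta(ff')-\rot_\theta f-\rot_\theta f'|\le1$.
\item[(O3)] If a group preserves a nonzero Radon measure $\mu$, the signed measure $\phi(f)=\mu[y,f(y))$ defines a homomorphism to $\R$, independent of $y$. It vanishes exactly on the elements with fixed points, and these fix the support of $\mu$ pointwise. If its image is dense, $\phi$ determines $\mu$.
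\end{itemize}

\begin{lemma}\label{measure}
Let $U,V$ be commuting groups acting on an open interval. If a finite subset of $V$ has no common fixed point, then $U$ or $V$ preserves a nonzero Radon measure.
\end{lemma}

\begin{proof}
Some compact interval meets all the orbits of $V$. Hence either $V$ has a closed discrete orbit, and preserves a counting measure, or it has a smallest nonempty closed invariant set. In the second case $U$ preserves this set, and each element of $U$ is free or fixes it pointwise. H\"older's theorem then gives a $U$-invariant measure.
\end{proof}

\subsection{Ordering braid groups}

Artin's braid groups are left-orderable \cite{De}, and so are the braid groups of all compact surfaces with boundary \cite{RoW,SW}. The sphere and the projective plane give groups with torsion. For the other closed surfaces $B_n(M)$ is torsion-free, and the results obtained so far concern the pure subgroup; see the survey \cite{GJ}. Gonz\'alez-Meneses \cite{GM} proved that $PB_n(M)$ is bi-orderable if $M$ is orientable, and is not bi-orderable otherwise. Rolfsen and Wiest \cite{RW} showed that it is left-orderable in both cases. Both papers leave the full groups open, and we know of no later progress on them. Our results are the following.

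\begin{theorem}\label{ori}
Let $M$ be a closed orientable surface of genus $g\ge1$, and $n\ge2$. If $(g,n)\ne(1,2)$, every action of $B_n(M)$ on $\R$ factors through $H$, so $B_n(M)$ is not left-orderable. If $(g,n)=(1,2)$, it is left-orderable.
\end{theorem}

\begin{theorem}\label{nonori}
Let $M$ be a closed non-orientable surface of genus $g\ge2$, and $n\ge2$. If $(g,n)\ne(2,2)$, every action of $B_n(M)$ on $\R$ factors through $H$, so $B_n(M)$ is not left-orderable. If $(g,n)=(2,2)$, it is left-orderable.
\end{theorem}

Thus, outside the two exceptions, the free abelian group $H$ is the largest left-orderable quotient of $B_n(M)$. In particular, the orders of \cite{GM,RW} cannot be replaced by any order of the full group.

Several ingredients have precedents. Roots of central elements are used to study actions of braid and mapping class groups on the line by Clay and Ghaswala \cite{CG} and by Ba, Clay and Ghaswala \cite{BCG}. The inversion of a half twist in (B3) is the source of the generalized torsion in \cite{GM}. Lemma~\ref{compact} is a compactness argument of the kind used for spaces of orderings \cite{Si}. Lemma~\ref{MW} adapts the Milnor--Wood argument \cite{Wo} to an invariant quasimorphism in the sense of \cite{KKMMM}.

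\section{Closed, orientable surfaces}

This section proves Theorem~\ref{ori}. Subsection~\ref{line} shows how a positive relation such as \eqref{pos} constrains an action. This is enough for three or more strings (Subsection~\ref{three}). Two strings require an averaging argument (Subsection~\ref{two}), and the exceptional groups are ordered in Subsection~\ref{exc}. Some statements allow $M$ to be non-orientable, for later use.

Given an action of $B$ on $\R$ which is nontrivial on $G$, we always denote by $I$ a component of $\R\setminus\Fix(G)$. Once $I$ is chosen, signs and freeness of elements of $G$ refer to $I$. They are invariant under conjugation by $G$, but need not be invariant under conjugation by $B$.

\subsection{Pairs of homeomorphisms}\label{line}

Call $a,b$ \emph{linked} if $abab=baba$. Call them \emph{compatible} if a positive component of one and a negative component of the other are always disjoint or nested.

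\begin{lemma}\label{linked}
Let $a,b$ be linked.
\begin{itemize}
\item[(i)] If $ab$ fixes $y$, then $a^k(y)=b^{-k}(y)$ for all $k$.
\item[(ii)] The point $a(y)$ lies strictly between $b^{-1}(y)$ and $aba(y)$, unless the three points coincide.
\item[(iii)] $a$ and $b$ are compatible.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho=ab$. Since $\rho^2$ is central, $\Fix(\rho)$ is invariant under $a$ and $b$, which gives (i). The three points in (ii) are the images of $b^{-1}(y)$ under $\rho$, $1$ and $\rho^2$.

Suppose that components $J$ of $a$ and $J'$ of $b$ have opposite signs, overlap, and are not nested. Then $\rho$ moves the two endpoints of $J\cap J'$ in opposite directions, so it fixes a point of $J\cap J'$. By (i), $J=J'$, a contradiction.
\end{proof}

Commuting elements are linked. If $aba=bab$, then $(ab^2)^2=(ab)^3$ is central, so $a$ and $b^2$ are linked and $a,b$ are compatible.

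A \emph{block} of a linked pair $(a,b)$ is a component of $ab$ containing a fixed point of $a$ and a fixed point of $b$.

\begin{proposition}\label{key}
Let $K$ be a block of $(a,b)$. Suppose that $f_1\cdots f_s=1$, that $a$ is one of the $f_i$, and that each $f_i$ is compatible with $b$ and with at least one of $aba^{-1}$, $a^{-1}ba$, $a$. Then $K$ lies in a component of some $f_i$.
\end{proposition}

\begin{proof}
After a reflection we may assume that $K$ is positive. Put $\rho=ab$ and $\rho'=ba$. As $K$ is a component of the central element $\rho^2=\rho'^2$, both $a$ and $b$ preserve it.

Let $p\in K$ be fixed by $a$. Then $b(p)=\rho'(p)>p$ and $b^{-1}(p)=\rho^{-1}(p)$. So the component $J$ of $b$ at $p$ is positive and overlaps $\rho J$ and $\rho'J$. Its closure lies in $K$, because $\Fix(b)$ is $\rho^2$-invariant. Let $y$ be its right endpoint. Then $a(y)=\rho(y)>y$. The component $J'$ of $a$ at $y$ contains $[y,\rho(y)]$, so it meets $J$ and $\rho^2J$. Consider the three chains
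\[
(\rho^kJ)_{k\in\Z},\qquad(\rho'^kJ)_{k\in\Z},\qquad\dots,J,\ J',\ \rho^2J,\ \rho^2J',\dots
\]
Each covers $K$, and consecutive terms overlap without being nested. The terms are alternately positive components of $b$ and of $aba^{-1}$, $a^{-1}ba$, $a$, respectively.

Since $a(y)>y$ and the product is $1$, some $f_i$ has $f_i(y)<y$. Its component at $y$ meets $J$ and is not contained in it, so it contains $J$. Take a chain for which $f_i$ is compatible with both elements involved. If the component contains one term, it meets the two neighbours and is contained in neither, so it contains both. Hence it contains $K$.
\end{proof}

\begin{corollary}\label{cor}
Consider the relation \eqref{pos} in an action.
\begin{itemize}
\item[(i)] Every block of $(a_i,b)$ lies in a component of some $a_j$ or $b_j$.
\item[(ii)] Let $l=0$ and $b(y)=y$. Suppose that, whenever $a_i(y)\ne y$, the component of $a_ib$ at $y$ contains a fixed point of $a_i$. Then all the $a_i$ fix $y$.
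\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{fan} and Proposition~\ref{key}. In (ii) the components in question are blocks. A maximal one lies in the component of some $a_j$ at $y$, which is a proper subset of the block of $(a_j,b)$ at $y$. This is absurd.
\end{proof}

\begin{lemma}\label{grid}
Let $\sigma$ be a half twist and let $\alpha,\alpha'\in B$ commute. Put $x=\sigma\cdot\cj\alpha\sigma$ and $x'=\sigma\cdot\cj{\alpha'}\sigma$. One cannot have $x,\cj{\alpha'}x<1$ and $x',\cj\alpha{x'}>1$ on $I$.
\end{lemma}

\begin{proof}
These inequalities give $\sigma<\cj\alpha\sigma^{-1}<\cj{\alpha\alpha'}\sigma<\cj{\alpha'}\sigma^{-1}<\sigma$.
\end{proof}

\subsection{Three or more strings}\label{three}

Let $n\ge3$. Let $M^\circ$ be $M$ if $M$ is orientable, and otherwise the complement of a tubular neighbourhood of a characteristic curve. It is oriented and has at most two holes. Choose a path of arcs $\sigma_2,\dots,\sigma_{n-1}$ from $P_2$ to $P_n$, and extend it by a stem to the first hole if there is one. Apply Lemma~\ref{fan}, with $D_0$ a neighbourhood of the part of this path from $P_3$ on, together with that hole. By (B2) we get
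\begin{equation}\label{posn}
a_1\cdots a_m\,\sigma_2\cdots\sigma_{n-1}\,w\,\sigma_{n-1}\cdots\sigma_2\,w'=1.
\end{equation}
Here $w$ and $w'$ push $P_n$ and $P_1$ around the two holes along disjoint loops, and are $1$ for a missing hole. Let $\mathcal F$ be the set of factors in \eqref{posn}.

Each $\sigma_j$ is compatible with all of $\mathcal F$. Each $a_i$ is compatible with all of $\mathcal F$ except possibly the other $a_j$. As in Lemma~\ref{fan}, $a_j$ satisfies the braid relation with one of $a_i^{\pm1}\sigma_2a_i^{\mp1}$.

\begin{proposition}\label{n3}
In any action, a point fixed by $w$ and $w'$ is fixed by all of $\mathcal F$.
\end{proposition}

\begin{proof}
Suppose that $y_0$ is a counterexample. Among the components at $y_0$ of elements of $\mathcal F$, choose a maximal one $J$. No component of an element of $\mathcal F$ properly contains $J$.

\textbf{Case 1:} $J$ is a component of some $\sigma_j$, say a positive one. Let $y$ be a finite endpoint of $J$. By compatibility and maximality, $f(y)\ge y$ for all $f\in\mathcal F$. By \eqref{posn} these are equalities. So $\mathcal F$ preserves $J$. The half twists of $\mathcal F$ are conjugate in $\langle\mathcal F\rangle$, hence all are positive on $J$. Evaluating \eqref{posn} at $y_0$ gives a contradiction.

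\textbf{Case 2:} $J$ is a component of $a=a_i$ and of no $\sigma_j$. Put $b=\sigma_2$. Since $(ab^2)^2=(ab)^3=(aba)^2$, the elements $ab^2$, $ab$, $aba$ have the same components, and their fixed points are fixed by $a$ and $b$. So $J$ lies in a component $K$ of $ab^2$, invariant under $a$ and $b$. As $a$ and $b$ are conjugate in $\langle a,b\rangle$, we have $J\ne K$, and both have fixed points in $K$. Thus $K$ is a block of $(a,b^2)$. Proposition~\ref{key} contradicts the maximality of $J$.
\end{proof}

\noindent\textsc{Proof of Theorem~\ref{ori} for $n\ge3$.} Here $w=w'=1$. So a half twist acts trivially, and hence so does $G$. \qed

\subsection{Two strings}\label{two}

Let $n=2$. A \emph{splitting} of $M$ is given by an annulus with two complementary pieces $X,Y$, each containing a two-sided non-separating curve. Put $P_1$ on $\partial X$ and $P_2$ on $\partial Y$, and let $\sigma$ be an arc across the annulus.

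Let $F_X$ and $F_Y$ be the groups of pushes of $P_1$ in $X$ and of $P_2$ in $Y$. They commute. Put
\[
F=F_XF_Y,\qquad U=F_X\cap G,\qquad V=F_Y\cap G.
\]
Let $T\in U$ and $S\in V$ be the boundary pushes forming hooks with $\sigma$. By (B2),
\begin{equation}\label{ST}
\sigma S\sigma=T^{-1},\qquad\sigma T\sigma=S^{-1}.
\end{equation}
For $u\in F$ write $\sigma_u,S_u,T_u$ for the conjugates by $u$. Since $B=\langle\sigma,F\rangle$, the $\sigma_u$ generate the normal closure of $\sigma$, and $B=GF$. If $X$ is orientable, Lemma~\ref{fan} gives
\begin{equation}\label{fanX}
a_1\cdots a_mS=1,\qquad a_1=\sigma,\qquad a_i=\sigma_{u_i}\ \text{ with }u_i\in F_X.
\end{equation}
Everything here, and the next two lemmas, may also be used with $X$ and $Y$ exchanged.

Let $(\alpha,\beta)$ be as in (B4), on either side, and put $x=\sigma\sigma_\alpha=(\sigma\alpha\sigma)\alpha^{-1}$. It commutes with $\alpha$, so $x=\sigma_{\alpha^j}\sigma_{\alpha^{j+1}}$ for all $j$. This and (B4) give, for $k\ge1$,
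\begin{align}
x^k&=\sigma^k\,\sigma_\alpha\sigma_{\alpha^3}\cdots\sigma_{\alpha^{2k-1}},\label{L1}\\
x^k&=(\sigma\alpha\sigma)^k\alpha^{-k}=\sigma_\beta\,[\beta,\alpha^k]\,\sigma_{\alpha^k\beta}^{-1}.\label{L2}
\end{align}
Formula \eqref{L2} holds for negative $k$ as well.

\begin{lemma}\label{hole}
Consider any action of $B$ on $\R$.
\begin{itemize}
\item[(i)] If $V$ fixes $y$, then $\sigma$ has a fixed point between $y$ and $(\sigma S)^2(y)=T^{-1}(y)$.
\item[(ii)] If $X$ is orientable, then $\Fix(V)=\Fix(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Say $\sigma(y)>y$. For $v\in F_Y$ we have $\sigma_vS_v\sigma_v=T^{-1}$, so Lemma~\ref{linked}(ii) gives $y<\sigma_v(y)<T^{-1}(y)$. Take $\alpha,\beta\in F_Y$. By \eqref{L1} and \eqref{L2},
\[
\sigma^k(y)<x^k(y)<\sigma_\beta(y)<T^{-1}(y).
\]
The limit of $\sigma^k(y)$ is the required fixed point.

(ii) The set $\Fix(V)$ is $F$-invariant, so (i) applies to every $a_i$ in \eqref{fanX}. By Corollary~\ref{cor}(ii), $\sigma$ fixes $\Fix(V)$ pointwise. Hence so do all the $\sigma_u$. They generate a subgroup of finite index in $G$, so $G$ fixes it too.
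\end{proof}

\begin{lemma}\label{compact}
Suppose that $\Fix(V)=\Fix(G)$ in every action of $B$. Fix an action. For each $f\in G$ there is a finite set $V_0\subset V$ such that
\[
f(y)\le\max_{w\in V_0}w(y)\qquad\text{for all }y\in\R.
\]
If $X$ is orientable, there is a finite subset of $V$ whose common fixed points are fixed by $U$.
\end{lemma}

\begin{proof}
If no $V_0$ works, choose $y_k$ with $f(y_k)>w(y_k)$ for the first $k$ elements $w$ of $V$. Comparing $b(y_k)$ with $b'(y_k)$ along a non-principal ultrafilter gives a left-invariant total preorder on $B$. We obtain an action on $\R$ and a point $y$ with $w(y)<f(y)$ for all $w\in V$. Then $\sup Vy$ is a fixed point of $V$ in $[y,f(y)]$, where $f$ has none. This contradicts the hypothesis.

Apply this to $\sigma^{\pm1}$. We get a finite subset of $V$ whose common fixed points are fixed by $\sigma$. They form an $F_X$-invariant set, so they are fixed by the normal closure of $\sigma$ in $\langle\sigma,F_X\rangle$. This contains $[F_X,F_X]$, which equals $U$ if $X$ is orientable.
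\end{proof}

Given an identification $I=\R$, write $\tr f$ for the limit of $f^k(y)/k$ as $k\to\pm\infty$, when it exists and does not depend on $y$. Call $f$ an \emph{almost translation} if the functions $f^k(y)-y$ have uniformly bounded oscillation. Then $f^k(y)=y+k\tr f+O(1)$. So $f>1$, $f<1$, or $f$ has a fixed point, according as $\tr f$ is positive, negative or zero.

\begin{lemma}\label{coord}
Suppose that $X$ is orientable and that $\Fix(U)=\Fix(V)=\Fix(G)$ in every action. Fix an action and an interval $I$. Then $U$ or $V$ preserves a nonzero Radon measure on $I$, and there are an identification $I=\R$ and a constant $C$ such that:
\begin{itemize}
\item[(i)] $|w(y)-y-\tr w|\le C$ for all $w\in UV$ and all $y$;
\item[(ii)] $|\sigma_u(y)-y|\le C$ for all $u\in F$ and all $y$;
\item[(iii)] if $\sigma_u$ is free, then $\tr\sigma_u$ exists and is nonzero.
\end{itemize}
If $V$ preserves a measure, we may take $\tr|_V$ to be a nonzero homomorphism.
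\end{lemma}

\begin{proof}
The measure exists by Lemmas~\ref{compact} and~\ref{measure}. Say it is $V$-invariant; the other case is the same. Scale it so that $\phi(\theta)=1$ for some $\theta\in V$, and choose the coordinate in which $\theta(y)=y+1$. Then $|w(y)-y-\phi(w)|\le1$ on $V$, while $U$ commutes with $\theta$. This gives (i).

By Lemma~\ref{compact}, $S^{\pm1}$ is bounded above by the maximum of a finite subset of $U$. Conjugating by $F_Y$, the same subset bounds all $S_u^{\pm1}$. Likewise one finite subset of $V$ bounds all $T_u^{\pm1}$. By Lemma~\ref{linked}(ii), $\sigma_u$ lies between $S_u^{-1}$ and $T_u^{-1}$. This gives (ii).

For (iii), note that $z=(\sigma_uS_u)^2\in UV$ commutes with $\sigma_u$. If $z$ is free, then $\tr\sigma_u=\rot_z\sigma_u\cdot\tr z\ne0$. If $z$ fixes $y$, the unbounded orbit $\sigma_u^k(y)$ equals $S_u^{-k}(y)$, so $\tr\sigma_u=-\tr S_u\ne0$.
\end{proof}

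By (ii), the $F$-conjugates of any given element of $G$ have uniformly bounded displacement. In particular, $\tr$ is invariant under conjugation by $G$.

\begin{lemma}\label{free}
Suppose that $Y$ is orientable, that every half twist has a fixed point in $I$, and that some $S_v$ is free. Then every $T_u$ is free, with sign opposite to that of each free $S_v$.
\end{lemma}

\begin{proof}
Take $u\in F_X$ and $v\in F_Y$. If $S_v$ is free and $T_u$ is not, then $(\sigma_{uv}T_u)^2=S_v^{-1}T_u$ is free. So $I$ is a block of $(\sigma_{uv},T_u)$. Corollary~\ref{cor}(i), applied to a conjugate of the relation \eqref{fanX} for $Y$, yields a free half twist, a contradiction. For the signs, apply Lemma~\ref{linked}(ii) at a fixed point of $\sigma_{uv}$.
\end{proof}

From now until the end of this subsection, $M$ is orientable of genus $g\ge2$, and we assume that $G$ acts nontrivially. Lemma~\ref{coord} applies to every splitting. Passing to a handle inside the side that preserves a measure, we may assume that \emph{$Y$ has genus one and $\tr|_V$ is a nonzero homomorphism}. The group $V$ is then generated by the $S_v$.

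Choose a set-theoretic section $r:H\to F$, and write $\cj\nu f=\cj{r(\nu)}f$. Fix an invariant mean on $H$. Normalize the intersection form so that $\bar\beta\cdot\bar\alpha=1$ for handle pairs.

\begin{lemma}\label{area}
There is $\kappa\in\R$ with the following property. For $b,b'\in B$ and $N\ge1$ there is a bounded function $\Phi_N$ on $H$ such that
\[
\cj\nu{[b^N,b'^N]}(y)=y+\Phi_N(\nu)+O(N)
\]
uniformly in $\nu$ and $y$. The mean of $\Phi_N$, over $H$ or over $2H$, is $\kappa\,(\bar b\cdot\bar b')N^2+O(N)$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{2g}$ be free generators of $F_X$ and $F_Y$, and consider the corresponding cubical grid on $H$. Define a $1$-cochain $\eta$ by giving the edge from $\nu$ to $\nu+\bar e_i$ the value $\tr\big(r(\nu)e_ir(\nu+\bar e_i)^{-1}\big)$.

A word of length $L$ in $\sigma$ and the $e_i$ representing $f\in G$ traces a closed edge path $\gamma$. Inserting $r(\cdot)^{-1}r(\cdot)$ between its letters writes $\cj\nu f$ as a product of $L$ factors, each an edge element or a $\sigma_u$, or an inverse of one. By Lemma~\ref{coord},
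\[
\Big|\cj\nu f(y)-y-\int_{\nu+\gamma}\eta\Big|\le CL.
\]
Taking $f=[e_i,e_j]$ shows that $d\eta$ is bounded. Its means over parallel squares define an alternating form $\omega$ on $H$.

For $f=[b^N,b'^N]$ put $\Phi_N(\nu)=\int_{\nu+\gamma}\eta$. The signed area of $\gamma$ is $N^2\,\bar b\wedge\bar b'$, so by Stokes' formula the mean of $\Phi_N$ is $N^2\omega(\bar b,\bar b')$. A unit shift of $\nu$ changes $\Phi_N$ by $O(N)$, which gives the estimate over $2H$.

If $b$ and $b'$ commute, it follows that $\omega(\bar b,\bar b')=0$. So $\omega$ vanishes on classes of disjoint simple closed curves. In a symplectic basis $\alpha_i,\beta_i$, this applies to classes from different handles and to the pairs $(\alpha_i+\alpha_j,\beta_i-\beta_j)$. Hence $\omega$ is a multiple of the intersection form.
\end{proof}

Put $q(\nu)=\tr\cj\nu S$. This bounded function depends only on the $H_1(Y)$-component of $\nu$. For a handle pair in $Y$, the element $[\beta^N,\alpha^N]$ is a product of $N^2$ conjugates $S_v$. Therefore \emph{the mean of $q$ is $\kappa$}.

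\begin{lemma}\label{kappa}
$\kappa=0$.
\end{lemma}

\begin{proof}
Let $(\alpha,\beta)$ be a handle pair on either side, and $x=\sigma\sigma_\alpha$. By \eqref{L2}, $\cj u{x^k}$ is within a distance independent of $u\in F$ and $k$ of $\cj u{[\beta,\alpha^k]}\in UV$. So each conjugate $\cj bx$ is an almost translation. The number $\xi_\alpha(\bar b)=\tr\cj bx$ depends only on $\bar b$, and equals $\lim\cj b{[\beta,\alpha^k]}(0)/k$.

This number is unchanged if $b$ is multiplied on the right by $\alpha$, or by a push of the other point avoiding $\alpha\cup\beta$. Hence $\xi_\alpha(\nu)$ depends only on $\bar\alpha\cdot\nu$. Since $[\beta^N,\alpha^N]$ is the product of the $N$ conjugates $\cj{\beta^j}{[\beta,\alpha^N]}$, Lemma~\ref{area} shows that $\xi_\alpha$ has mean $\kappa$.

Suppose that $\kappa\ne0$; after a reflection, $\kappa>0$. Then $q$ and every $\xi_\alpha$ take positive values. Let $\alpha$ lie in $Y$ and $\alpha'$ in $X$. If $\xi_{\alpha'}$ took a negative value, we could choose $u\in F$ with $\xi_{\alpha'}(\bar u)<0<\xi_\alpha(\bar u)$. Conjugating by $u$, this would contradict Lemma~\ref{grid}. So $\xi_{\alpha'}\ge0$ for every handle pair in $X$.

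Write \eqref{fanX} as $x_1\cdots x_gS=1$, where $x_i=a_{2i-1}a_{2i}$. Each $x_i$ is conjugate to $\sigma\sigma_{\alpha_i}$ for a handle pair in $X$, with $\alpha_i$ parallel to $a_{2i-1}\cup a_{2i}$. The classes $\bar\alpha_1,\dots,\bar\alpha_{g-1}$ belong to a basis of $H_1(X)$. So we can choose $u\in F$ such that $S_u>1$ and $\cj u{x_i}>1$ for all $i<g$. Then $\cj u{x_g}<1$, which contradicts $\xi_{\alpha_g}\ge0$.
\end{proof}

\begin{lemma}\label{MW}
Every half twist has a fixed point in $I$.
\end{lemma}

\begin{proof}
Every half twist is $G$-conjugate to some $\sigma_u$. Suppose that $a=\sigma_u$ is free. Moving a short segment, with the marked points at its ends, maps the fundamental group of the projectivized tangent bundle of $M$ into $B$, sending the fibre to $a$. The Euler number is $\pm(4g-4)$. So the image $\Lambda$ centralizes $a$ and contains elements satisfying
\begin{equation}\label{euler}
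[\lambda_1,\mu_1]\cdots[\lambda_g,\mu_g]=a^{\pm(4g-4)}.
\end{equation}
The image of $\Lambda$ in $H$ is $2H$.

For $w\in\Lambda\cap G$ and $\lambda\in\Lambda$, we have $\rot_a\cj\lambda w=\tr\cj{\bar\lambda}w/\tr a$. This is a bounded function of $\bar\lambda$; let $\psi(w)$ be its mean. Then $\psi$ is homogeneous and invariant under conjugation by $\Lambda$, it has defect at most $1$, and $\psi(a)=1$.

By Lemmas~\ref{area} and~\ref{kappa}, $\psi([\lambda_i^N,\mu_i^N])=O(N)$. This commutator is a product of $N^2$ conjugates of $[\lambda_i,\mu_i]$, so $|\psi([\lambda_i,\mu_i])|\le1$. Now \eqref{euler} gives $4g-4\le2g-1$, which is false for $g\ge2$.
\end{proof}

\noindent\textsc{Proof of Theorem~\ref{ori} for $n=2$, $g\ge2$.} Some $S_v$ is free. Applying Lemma~\ref{free} to both sides, all the $T_u$ and all the $S_v$ are free, and the $S_v$ have a common sign. Say $q>0$.

Choose a power $f$ of $T$ with $f(y)\ge y+C+1$ for all $y\in I$, and take $V_0$ as in Lemma~\ref{compact}. Since $f$ commutes with $F_Y$, for each $v\in F_Y$ some $w\in V_0$ has $\tr\cj vw\ge1$. The elements of $V_0$ are words in the conjugates of $S$. Hence a fixed finite sum of translates of $q$ is at least $1$ everywhere. Thus $\kappa>0$, contradicting Lemma~\ref{kappa}. \qed

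\subsection{The two exceptions}\label{exc}

The next result completes the proof of Theorem~\ref{ori}, and gives the last assertion of Theorem~\ref{nonori}.

\begin{proposition}
If $M$ is the torus or the Klein bottle, $B_2(M)$ is left-orderable.
\end{proposition}

\begin{proof}
The surface fibres over the circle, and has a flow covering the rotation. So adding the projections of the two points makes the configuration space a fibre bundle over the circle. Its fibre $W$ is connected, and we have
\[
1\longrightarrow\pi_1(W)\longrightarrow B_2(M)\longrightarrow\Z\longrightarrow1.
\]
The $3$-manifold $W$ is aspherical. It is the interior of a compact manifold whose boundary is a nonempty union of tori or Klein bottles. This manifold is $P^2$-irreducible and has Euler characteristic zero, so its first Betti number is positive. Such a manifold has left-orderable fundamental group \cite[Theorem~1.1]{BRW}.
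\end{proof}

\section{Closed, non-orientable surfaces}

It remains to prove the first part of Theorem~\ref{nonori}. Let $M$ have genus $g=2h+1$ or $g=2h+2$, with $g\ge2$ and $(g,n)\ne(2,2)$. Assume that $G$ acts nontrivially, and choose $I$.

Call an oriented characteristic curve \emph{steady} if $aw$ is free, with one and the same sign, for all the hooks $(a,w)$ whose loop is isotopic in $M$ to that curve. Reversing the curve reverses this sign. We first exhibit families of curves that cannot all be steady, and then show that some such family is steady.

\subsection{Chains of characteristic curves}

If $g$ is odd, take $h+1$ lines through a point of the projective plane. If $g$ is even, take $h+1$ fibres of the Klein bottle. Name them $c_0,\dots,c_h$ in cyclic order, orient them in parallel, and add a handle between $c_{j-1}$ and $c_j$ for $j=1,\dots,h$. The result is $M$, the $c_j$ are characteristic, and $c_h$ is isotopic to the reverse of $c_0$. A \emph{chain} is the image of this family under any homeomorphism of $M$.

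\begin{lemma}\label{band}
Let $a,a'$ be coherently oriented arcs whose union is a two-sided curve $d$ with connected non-orientable complement. The $B$-conjugates of $aa'$ are not all free with the same sign.
\end{lemma}

\begin{proof}
Put two marked points on the two boundary curves of an annulus around $d$. Join them by an arc $\sigma$ outside the annulus, chosen so that the union of the annulus and a band along $\sigma$ is non-orientable. Let $\alpha,\alpha'$ be the pushes along the two curves that form hooks with $\sigma$. They commute.

Both $\sigma\cdot\cj\alpha\sigma$ and $\sigma\cdot\cj{\alpha'}\sigma$ are products of the half twists along the two halves of a curve isotopic to $d$. They use opposite orientations of its neighbourhood. So one is conjugate to $aa'$ and the other to $(aa')^{-1}$, and Lemma~\ref{grid} applies.
\end{proof}

\begin{proposition}\label{chain}
The curves of a chain are not all steady.
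\end{proposition}

\begin{proof}
Otherwise $c_0$ and $c_h$ have opposite signs, so $h\ge1$ and some $c_{j-1},c_j$ have opposite signs. Then $c_{j-1}$ and the reverse of $c_j$ have the same sign, say positive. They form the oriented boundary of the region between them.

Put $P_2$ at their crossing point if $g$ is odd; if $g$ is even, make them touch at $P_2$ across that region. Put $P_1$ inside the region and the other marked points outside it. The region then yields a one-holed torus whose boundary push is $w_1w_2$, where $w_1,w_2$ push $P_2$ along the two curves. For the appropriate orientation of this torus, Lemma~\ref{fan} gives $a_1a_2a_3a_4\,w_1w_2=1$, and every $(a_i,w_l)$ is a hook. Hence
\[
a_1a_2>w_2^{-1}w_1^{-1}=a_1a_2a_3a_4,
\]
so $a_3a_4<1$. The same argument applies to every $B$-conjugate of this configuration. This contradicts Lemma~\ref{band}.
\end{proof}

\subsection{Odd genus}

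\begin{proposition}\label{odd}
If $g$ is odd, every characteristic curve is steady.
\end{proposition}

\begin{proof}
Let $w$ be a push along a characteristic curve. We claim that $\Fix(w)$ is fixed pointwise by the half twists in \eqref{posn} if $n\ge3$, and in \eqref{pos} if $n=2$, where the push around the hole is $w^2$.

For $n\ge3$ this is Proposition~\ref{n3}. For $n=2$, a component of $a_iw^2$ through a fixed point of $w$ is invariant under $a_i$ and under $(a_iw)^2$, by (B3). The latter inverts $a_i$, so $a_i$ has a fixed point in this component. Corollary~\ref{cor}(ii) proves the claim.

The set $\Fix(w)$ is also invariant under pushes of another point that avoid the curve. So it is $B$-invariant, and $G$ fixes it pointwise. Thus $w$ is free on $I$. Its centralizer maps onto $H$, so all its $B$-conjugates have the same sign.

Let $(a,w)$ be a hook. Since $(aw)^2\in G$ inverts $a$, the half twist $a$ has a fixed point in $I$. For the same reason, a fixed point of $aw$ would be fixed by $a$, and then by $w$. So $aw$ is free, and evaluating at a fixed point of $a$ shows that it has the sign of $w$.
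\end{proof}

\subsection{Even genus, three or more strings}

For even $g$ and a characteristic hook $(s,\tau)$, the element $(s\tau)^2=\tau\tau'$, where $\tau'=s\tau s$, pushes two points along parallel copies of the curve. All such elements belonging to isotopic oriented curves are conjugate in $B$. By Lemma~\ref{linked}(ii) and (O1):
\begin{itemize}
\item[$(*)$] If $s$ has a fixed point in $I$ and one of $\tau,\tau'$ is free, then $\tau\tau'$ is free and has the sign of each free factor.
\end{itemize}

\begin{proposition}\label{even3}
If $g$ is even and $n\ge3$, every characteristic curve is steady.
\end{proposition}

\begin{proof}
By (B3), each half twist is inverted by some braid. Multiplying by a push of a third point, we may take this braid in $G$. So every half twist has a fixed point in $I$.

Let $\tau_1,\tau_2,\tau_3$ push three points along consecutive parallel copies of the curve, and let $s_1,s_2$ be the arcs between them, so that $s_i\tau_is_i=\tau_{i+1}$. Let $\rho$ shift these points by one step, the last point returning to the first place through the complement of the annulus. We choose the direction so that $\rho$ conjugates $\tau_1,\tau_2$ to $\tau_2,\tau_3$.

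Cut $M$ between $\tau_1$ and $\tau_2$ to obtain $M^\circ$, and let $Z=\Fix(\tau_1)\cap\Fix(\tau_2)$. By Proposition~\ref{n3}, $Z$ is fixed pointwise by $\mathcal F$. It is also invariant under pushes of a third point that commute with $\tau_1,\tau_2$. So it is invariant under $B_n(M^\circ)$, and fixed pointwise by all half twists in $M^\circ$. In particular $s_2$ and $\tau_3$ fix it, so $Z\subset\rho Z$. By symmetry, $Z=\rho Z$. As $B_n(M^\circ)$ and $\rho$ generate $B$, we get $Z=\Fix(G)$. By (O1) and $(*)$, every conjugate of $\tau_1\tau_2$ is free.

Next we show that $\tau_1\tau_2$ and $\tau_2\tau_3$ have the same sign. If not, then $\tau_2$ has a fixed point $y\in I$ and, after a reflection, $\tau_1>1>\tau_3$. The element $\delta=\tau_1s_1s_2$ conjugates $s_1$ to $s_2$, and $\delta^3=\tau_1\tau_2\tau_3$ is central in $\langle\tau_1,s_1,s_2\rangle$. On the invariant set $\Fix(\delta)$ we have $s_1=s_2$ and $\tau_1=s_1^{-2}$. Since $\tau_1$ is free and $s_1$ is not, $\delta$ must be free. Reversing the order of the points and reflecting if necessary, we may assume $\delta>1$.

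Put $f=\tau_3^{-1}$, $f'=\delta^3$ and $t=s_1^{-1}\tau_2$. Then $f,f'>1$ commute with $s_1$ and $\tau_2$, and $ff'=t^2$. The points $y$ and $t(y)=s_1^{-1}(y)$ lie in one component of $s_1$. This component is not all of $I$, so $f$ and $f'$ move it off itself. Hence $f(y),f'(y)>t(y)$, and
\[
t^2(y)=ff'(y)>ft(y)=tf(y)>t^2(y),
\]
a contradiction.

Finally, the sign of $\cj b{(\tau_1\tau_2)}$ depends only on $\bar b$. It is unchanged on adding the class of a loop in $M^\circ$, as one sees by pushing a third point. It is unchanged on adding $\bar\rho$, by the previous paragraphs applied to conjugates. These classes generate $H$.
\end{proof}

\subsection{Even genus, two strings}

Let $n=2$ and $h\ge1$. Here we first have to choose the action.

\begin{lemma}\label{fixed}
The action and the interval $I$ can be chosen so that every half twist has a fixed point in $I$.
\end{lemma}

\begin{proof}
Take a splitting in which $X$ is a one-holed torus. Suppose that, in some action, $U$ has a fixed point in some interval $I$. Then Lemma~\ref{hole}(i) and its $F$-conjugates give every $\sigma_u$ a fixed point in $I$, and we are done.

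Otherwise Lemma~\ref{coord} applies. Suppose that $a=\sigma_u$ is free, and repeat the construction in the proof of Lemma~\ref{MW} over the orientation cover $\widetilde M$, of genus $g-1$. This gives $\Lambda$, $\psi$, and the relation \eqref{euler} with $g-1$ in place of $g$. The kernel of $H_1(\widetilde M)\to H$ is a primitive Lagrangian sublattice, so we can choose the generators with all $\lambda_i\in G$. Invariance of $\psi$ then gives $|\psi([\lambda_i,\mu_i])|\le1$ directly. Hence $4(g-1)-4\le2(g-1)-1$, which is false.
\end{proof}

Fix such an action. Let $c$ be characteristic, and let $\gamma$ be a one-sided curve through both marked points which crosses $c$ once, at a marked point. Let $\rho$ rotate the two points along $\gamma$ by one step. For the right choice of direction, we get pushes $\tau_i=\cj{\rho^i}{\tau_0}$ parallel to $c$ and half twists $s_i=\cj{\rho^i}{s_0}$ along the halves of $\gamma$, with
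\[
s_i\tau_is_i=\tau_{i+1},\qquad s_{i+2}=s_i^{-1}.
\]
Both $(s_1,\tau_1)$ and $(s_0^{-1},\tau_1)$ are hooks.

Let $\ell:H\to\Z$ be the intersection number with $c$, normalized by $\ell(\bar\rho)=1$. The centralizer of $\tau_0$ maps onto $\ker\ell$. So $\cj b{\tau_0}$ is $G$-conjugate to $\tau_{\ell(\bar b)}$.

\begin{lemma}\label{consec}
For each $i$, at least one of $\tau_i,\tau_{i+1}$ is free.
\end{lemma}

\begin{proof}
Suppose that $\tau_0$ is free and $\tau_1$ is not. Then $I$ is a block of $(s_0^{-1},\tau_1)$. Cut $M$ between $\tau_1$ and $\tau_2$ and apply Corollary~\ref{cor}(i). No half twist is free, so the push around the other hole is free; that is, $\tau_2$ is free. The same holds for all indices and in both directions. So if the lemma fails, \emph{every} conjugate of $\tau_0$ has a fixed point in $I$. Assume this.

\textbf{Step 1: some handle has no fixed point.} View $M$ cut along $c$ as a sphere with $h+2$ holes on the equator, $h$ of which are filled with one-holed tori. Put the marked points at the poles, and use meridians as stems. If hole $i$ is a copy of $c$, let $\Gamma_{ij}$ be generated by the push of $P_j$ around it. If it is filled with a torus, let $\Gamma_{ij}$ be the commutator subgroup of the group of pushes of $P_j$ in that torus. For $i\ne i'$, the groups $\Gamma_{i'1}$ and $\Gamma_{i2}$ commute.

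Suppose that each $\Gamma_{ij}$ has a fixed point in $I$. Among the complementary intervals of their fixed sets which contain a given point of $I$, choose a maximal one, say for $\Gamma_{i2}$. Let $y\in I$ be an endpoint of it; if there is no such interval, let $y$ be the given point. By commutation and maximality, $y$ is fixed by $\Gamma_{i'1}$ for all $i'\ne i$.

Thus $y$ is fixed by the push $b$ of $P_2$ around hole $i$, and by the push of $P_1$ around the union of the other holes. The latter is $(aba)^{-1}$, for an arc $a$ along a meridian next to hole $i$. By Lemma~\ref{linked}(ii), $a$ fixes $y$. Use $a$, if necessary, to move a stem from one pole to the other. Then $y$ is fixed by $a$ and by disjoint pushes of the two points around the two copies of $c$.

For a suitable curve $\gamma$, these three braids are $s_0,\tau_1,\tau_2$, up to inverses. So $y$ is fixed by $s_1$, and then by all $s_i$ and $\tau_i$. These generate a normal subgroup of the braid group of a one-holed Klein bottle around $\gamma\cup c$. It contains the group $V$ of the splitting having this Klein bottle as $Y$. This contradicts Lemma~\ref{hole}(ii).

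\textbf{Step 2: the contradiction.} By Step~1 there is a splitting in which $Y$ is a one-holed torus disjoint from $c$ and $V$ has no fixed point in $I$. Choose a one-holed Klein bottle $Y'\supset c$ disjoint from $Y$. Let $V'\subset G$ be the corresponding group of pushes of the other point; it commutes with $V$.

The complement of $Y'$ is orientable and contains $Y$. By Lemmas~\ref{hole} and~\ref{compact}, a finite subset of $V'$ has no common fixed point in $I$. But $V'$ is generated by conjugates of $\tau_0$, so by (O3) it preserves no Radon measure. Hence $V$ preserves one, by Lemma~\ref{measure}. The image $\phi(V)$ is nonzero. It is also discrete, for otherwise the measure would be $V'$-invariant.

Some $S_v$ is free, so all $T_u$ are free by Lemma~\ref{free}. If some $S_v$ had a fixed point, $I$ would be a block of $(\sigma_v,S_v)$. Corollary~\ref{cor}(i), applied to the complement of $Y\cup c$, would then give a free half twist or a free conjugate of $\tau_0$. So, after a reflection, $S_v>1>T_u$ for all $u,v$, and the numbers $\phi(S_v)$ have a positive lower bound.

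Let $(\alpha,\beta)$ be a handle pair in $Y$, let $x=\sigma\sigma_\alpha$, and let $u\in F$. The element $\cj u{[\beta,\alpha^k]}$ is a product of $k$ conjugates $S_v$, so it tends pointwise to the upper end of $I$. Lemma~\ref{linked}(ii) gives $\sigma_{uv}^{-1}>T_u$ for all $v\in F_Y$. By \eqref{L2}, $\cj u{x^k}$ also tends pointwise to the upper end of $I$. Thus all conjugates of $x$ are positive, contradicting Lemma~\ref{band}.
\end{proof}

\begin{proposition}\label{even2}
There is a chain all of whose curves are steady.
\end{proposition}

\begin{proof}
Take a chain and a one-sided curve $\gamma$ crossing each of its members once. Choose a second such curve $\gamma'$, disjoint from $\gamma$, with $M\setminus(\gamma\cup\gamma')$ non-orientable; it suffices to run it over a handle. Sliding the crosscap $\gamma'$ along a one-sided loop gives a homeomorphism that is the identity near $\gamma$ and reverses $\gamma'$. It carries our chain to a second chain.

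All the curves of one chain define the same homomorphism $H\to\Z$. Call these homomorphisms $\ell$ and $\ell'$. The map $(\ell,\ell')$ takes the values $(1,1)$ and $\pm(1,-1)$ on $\gamma$ and $\gamma'$. So it takes every value in $\Z^2$ whose coordinates have equal parity.

Define $\rho$ and the $s_i$ using $\gamma$. Say that $\nu\in H$ is \emph{marked} if $\cj b{(s_0s_1)}>1$ for $\bar b=\nu$. If $\nu$ is marked, then neither $\nu+\bar\rho$ nor $\nu+2\bar\rho$ is marked. Indeed, omitting the conjugation by $b$, we have $s_1>s_0^{-1}$. The first possibility would add $s_1>s_0$, making $s_1$ free. The second would give $s_1<s_0^{-1}$.

Suppose that a curve of the first chain is not steady. By Lemma~\ref{consec} and $(*)$, the conjugates $\cj b{(s_1\tau_1)}$ are free, with a sign that depends only on $\ell(\bar b)$ and is not constant. Since $(s_0^{-1}\tau_1)^2=\tau_0\tau_1$ and $(s_1\tau_1)^2=\tau_1\tau_2$, there is a value of $\ell(\bar b)$ for which $\cj b{(s_0^{-1}\tau_1)}$ and $\cj b{(s_1\tau_1)}$ have opposite signs. There $\cj b{\tau_1^{-1}}$ lies strictly between $\cj b{s_0^{-1}}$ and $\cj b{s_1}$. So $\cj b{(s_0s_1)}$ is free, with the same sign for all these $b$. Replacing $b$ by $b\rho^2$ if necessary, we find a level set $\{\ell=j\}$ consisting of marked classes.

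If the second chain also contains a curve that is not steady, some level set $\{\ell'=j'\}$ is marked as well. Choose $\nu$ with $\ell(\nu)=j$ and $\ell'(\nu)\in\{j'-1,j'-2\}$. Then $\nu$ is marked, and so is $\nu+\bar\rho$ or $\nu+2\bar\rho$, which is impossible.
\end{proof}

\noindent\textsc{Proof of Theorem~\ref{nonori}.} If $G$ acted nontrivially in some action, Proposition~\ref{odd}, \ref{even3} or~\ref{even2} would provide a chain of steady curves. This contradicts Proposition~\ref{chain}. \qed

\begin{thebibliography}{99}
\bibitem{BCG} I. Ba, A. Clay, T. Ghaswala, \emph{Rigidity of braid group actions on $\R$ and of low-genus mapping class group actions on $S^1$}, arXiv:2312.10727.
\bibitem{Be} P. Bellingeri, \emph{On presentations of surface braid groups}, J. Algebra 274 (2004), 543--563; arXiv:math/0110129.
\bibitem{Bi} J. S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton, 1974.
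\bibitem{BRW} S. Boyer, D. Rolfsen, B. Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier 55 (2005), 243--288.
\bibitem{CG} A. Clay, T. Ghaswala, \emph{Cofinal elements and fractional Dehn twist coefficients}, arXiv:2210.07044.
\bibitem{De} P. Dehornoy, \emph{Braid groups and left distributive operations}, Trans. Amer. Math. Soc. 345 (1994), 115--150.
\bibitem{DNR} B. Deroin, A. Navas, C. Rivas, \emph{Groups, orders, and dynamics}, arXiv:1408.5805.
\bibitem{GM} J. Gonz\'alez-Meneses, \emph{Ordering pure braid groups on closed surfaces}, arXiv:math/0006155; expanded version in Pacific J. Math. 203 (2002), 369--378.
\bibitem{GJ} J. Guaschi, D. Juan-Pineda, \emph{A survey of surface braid groups and the lower algebraic $K$-theory of their group rings}, arXiv:1302.6536.
\bibitem{KKMMM} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita, M. Mimura, \emph{Survey on invariant quasimorphisms and stable mixed commutator length}, arXiv:2212.11180.
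\bibitem{RW} D. Rolfsen, B. Wiest, \emph{Free group automorphisms, invariant orderings and topological applications}, Algebr. Geom. Topol. 1 (2001), 311--319.
\bibitem{RoW} C. Rourke, B. Wiest, \emph{Order automatic mapping class groups}, Pacific J. Math. 194 (2000), 209--227.
\bibitem{SW} H. Short, B. Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. 46 (2000), 279--312.
\bibitem{Si} A. S. Sikora, \emph{Topology on the spaces of orderings of groups}, Bull. London Math. Soc. 36 (2004), 519--526.
\bibitem{Wo} J. W. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. 46 (1971), 257--273.
\end{thebibliography}

\end{document}
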